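\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\op}{o_{\Pp}(1)}
\newcommand{\cv}{\overset{\mathrm{law}}{\underset{t\to+\infty}{\longrightarrow}}}

\title[Local time of a diffusion in a general L\'evy environment]{Valleys of a general L\'evy process, and scaling limits for the local time of a transient diffusion in this environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

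\begin{document}

\begin{abstract}
For a diffusion in an arbitrary non-monotone L\'evy potential drifting to $-\infty$, we determine when the supremum of the local time has a limit in distribution under a regularly varying normalization. A non-zero limit exists if and only if the exponential functional of an excursion of the potential above its infimum has a regularly varying tail. We compute the limit for every index $\kappa\ge 0$, jointly with the favorite site when $\kappa\ge1$. No condition is put on the sign of the jumps, the variation or the moments of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Consider a two-sided L\'evy process $(V(x),\ x\in\mathbb R)$ with $V(0)=0$. Our only standing assumptions are that $V(x)\to-\infty$ as $x\to+\infty$ and that $-V$ is not a subordinator. The functional
\[ I:=\int_0^{+\infty}e^{V(x)}dx \]
is then finite. Given $V$, let $X$ be the diffusion issued from $0$ with generator
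\[ \frac12e^{V(x)}\frac{d}{dx}\Big(e^{-V(x)}\frac d{dx}\Big). \]
It is transient to the right. Writing $\Lc(t,x)$ for its local time, we are concerned with the annealed law of
\[ \Lc^*(t):=\sup_{x\in\mathbb R}\Lc(t,x)\quad\text{and}\quad F^*(t):=\inf\{x:\ \Lc(t,x)\vee\Lc(t,x-)=\Lc^*(t)\}. \]

When $V$ is a Brownian motion with drift $-\kappa/2$, the limit law of $\Lc^*(t)$ was found by Devulder \cite{Dev} for $\kappa\ge1$ and by Andreoletti, Devulder and V\'echambre \cite{ADV} for $0<\kappa<1$. The closest work to ours is that of V\'echambre \cite{Vech}, which builds on Singh \cite{Singh} and treats spectrally negative potentials, $\kappa$ being the positive root of $\E[e^{\kappa V(1)}]=1$. For $\kappa>1$ it gives a Fr\'echet limit for $\Lc^*(t)/t^{1/\kappa}$ and a uniform limit for $F^*(t)/t$. For $0<\kappa<1$ it gives the convergence of $\Lc^*(t)/t$, provided that $V$ has unbounded variation and that $V(1)\in L^p$ for some $p>1$. Almost sure results, still without positive jumps, are in \cite{Vech2}. The position of $X$ in a drifted stable potential with positive jumps is studied in \cite{Singh2}, and the maximal occupation time of the analogous random walk in \cite{DG}.

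Here we remove all these restrictions, and we do not require the root $\kappa$ to exist. They are replaced by one condition of regular variation, which is also necessary.

\subsection{Main results}

Let $\underline V(x):=\inf_{[0,x]}V$, and let $\rho$ be the inverse local time at $0$ of $V-\underline V$. Since $V$ drifts to $-\infty$, $\rho(1)$ is integrable, and we normalize the local time by $\E[\rho(1)]=1$. Let $\N$ be the corresponding excursion measure, $\xi$ the generic excursion and $\zeta$ its length. The ladder height process $Y(s):=-V(\rho(s))$ is a subordinator, with Laplace exponent $\Phi$ and potential measure $U$. Put
\[ J(x):=\int_0^xe^{\xi},\quad R(x):=\int_0^xe^{-\xi},\quad J:=J(\zeta),\quad G(u):=\N(J>u),\quad \mu(u):=\int_0^uG. \]
For $\kappa\in[0,+\infty)$, our condition reads
\begin{equation}\tag{$\mathrm R_\kappa$}
G(vu)/G(u)\underset{u\to+\infty}{\longrightarrow}v^{-\kappa}\quad\text{for every }v>0.
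\end{equation}
Let $\mathcal F(\kappa,s)$ be a Fr\'echet variable, with distribution function $e^{-(s/y)^\kappa}$, and let $\mathcal U$ be an independent uniform variable on $[0,1]$.

\begin{theo}\label{thbig}
Assume $(\mathrm R_\kappa)$ with $\kappa\ge1$. Put $r(t):=t/(2\E[I\wedge t])$ and choose $b(t)$ such that $r(t)G(b(t))\to1$. Then
\[ \Big(\frac{\Lc^*(t)}{b(t)},\frac{F^*(t)}{r(t)}\Big)\cv\Big(\mathcal F\big(\kappa,2\Gamma(\kappa+1)^{1/\kappa}\big),\ \mathcal U\Big). \]
\end{theo}

For $\kappa<1$ the limit involves the two sides of a deep valley. Define
\[ \Lambda(s):=\int_0^{\rho(s)}e^{-(V-\underline V)},\qquad \Rc_-:=\int_0^{+\infty}e^{-Y(s)}d\Lambda(s),\qquad W(z):=\int_{[0,z)}e^{\kappa(z-y)}U(dy). \]
We show in Subsection \ref{law} that, under $(\mathrm R_\kappa)$, there is a random variable $\Rc_+\ge0$ such that
\begin{equation}\label{Rplus}
1-\E\big[e^{-\lambda\Rc_+}\big]=\lambda\,\N\Big[\int_0^\zeta e^{-\xi(x)-\lambda R(x)}W(\xi(x))dx\Big],\qquad\lambda>0.
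\end{equation}
Take $\Rc_-$ and $\Rc_+$ independent, and set $\Rc:=\Rc_-+\Rc_+$ and $\varphi(\lambda):=\E[e^{-\lambda\Rc}]$. These two variables take the place of the exponential functionals of $-V$ and $V$ conditioned to stay positive which appear in \cite{Vech}, and $W$ takes the place of the scale function.

\begin{theo}\label{thsmall}
Assume $(\mathrm R_\kappa)$ with $0\le\kappa<1$. Then $\Lc^*(t)/t$ converges in distribution to a variable $\mathcal I\in(0,+\infty)$, whose law is given by
\begin{equation}\label{darling}
\E\big[e^{-\lambda/\mathcal I}\big]=\frac{\varphi(\lambda)}{1+\kappa\int_0^1(1-\varphi(\lambda z))z^{-1-\kappa}dz},\qquad\lambda>0.
\end{equation}
\end{theo}

The next theorem is the converse of the first two.

\begin{theo}\label{thconv}
\begin{enumerate}
\item[(i)] $\Lc^*(t)/t\to0$ in probability if and only if $\mu$ is slowly varying.
\item[(ii)] Let $b$ be a positive function which is regularly varying or is $o(t)$. If $\Lc^*(t)/b(t)$ converges in distribution to a finite variable which is not almost surely $0$, then $(\mathrm R_\kappa)$ holds for some $\kappa\ge0$.
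\end{enumerate}
In particular, $\Lc^*(t)/t$ converges in distribution if and only if $\mu$ is regularly varying.
\end{theo}

We make no claim about normalizations that are neither regularly varying nor $o(t)$. For $\kappa>0$, the condition can be checked without excursion theory.

\begin{prop}\label{propI}
For $\kappa>0$, $(\mathrm R_\kappa)$ holds if and only if $\Pp(I>u)$ is regularly varying with index $-\kappa$. In that case $G(u)\sim\Phi(\kappa)\Pp(I>u)$.
\end{prop}

By Arista and Rivero \cite{AR}, this is also equivalent to the regular variation, with index $-\kappa$, of the tail of $\exp(\sup_{[0,+\infty)}V)$. Now let $\Psi(\lambda):=\log\E[e^{\lambda V(1)}]$. Suppose that $V$ does not live on a lattice $d\mathbb Z$ and satisfies Cram\'er's condition: for some $\kappa>0$,
\begin{equation}\label{cramer}
\Psi(\kappa)=0\quad\text{and}\quad\Psi'(\kappa):=\E[V(1)e^{\kappa V(1)}]<+\infty.
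\end{equation}
Then $u^\kappa\Pp(I>u)\to\mathcal C:=\E[I^{\kappa-1}]/\Psi'(\kappa)\in(0,+\infty)$, see \cite[Lemma 4]{Riv} and \cite{AR}. The preceding statements therefore give:

\begin{coro}\label{coro}
Let $V$ be non-lattice and satisfy \eqref{cramer}. If $\kappa<1$, then $\Lc^*(t)/t$ converges in distribution to $\mathcal I$. If $\kappa=1$, then
\[ \frac{\log t}{t}\big(\Lc^*(t),F^*(t)\big)\cv\big(\mathcal F(1,\Phi(1)),\ \Psi'(1)\,\mathcal U/2\big). \]
If $\kappa>1$, then, with $m:=2\E[I]=-2/\Psi(1)$,
\[ \Big(\frac{\Lc^*(t)}{t^{1/\kappa}},\frac{mF^*(t)}{t}\Big)\cv\Big(\mathcal F\big(\kappa,2(\Gamma(\kappa+1)\Phi(\kappa)\mathcal C/m)^{1/\kappa}\big),\ \mathcal U\Big). \]
\end{coro}

\textbf{Examples:}
\begin{itemize}
\item Corollary \ref{coro} applies to every spectrally negative $V$. In that case $\Phi(\kappa)=\kappa\Psi'(\kappa)$ by \cite[Theorem VII.4]{Ber}. For $\kappa>1$ we find the constant of \cite[Theorem 1.1]{Vech}. For $\kappa<1$, the two additional hypotheses of \cite[Theorem 1.3]{Vech} are not needed for convergence. The case $\kappa=1$ is not treated in \cite{Vech}; for the Brownian potential our limit is $\mathcal F(1,1/2)$, as in \cite{Dev}.
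\item If the right tail of the L\'evy measure is convolution equivalent with exponent $\kappa>0$, and $\Psi(\kappa)<0$, then $\Pp(I>u)$ is regularly varying with index $-\kappa$ \cite{AR}. So $(\mathrm R_\kappa)$ holds, although $\Psi$ has no positive root.
\item Let $V(x)+x$ be a compound Poisson process with positive Pareto jumps of index $\alpha>1$, with $\E[V(1)]<0$. Then $\N(\sup\xi>z)\sim cz^{-\alpha}$ \cite{Asm}. Since $e^{\sup\xi}-1\le J\le\zeta e^{\sup\xi}$ and $\N[\zeta]\le1$, we get $G(u)\sim c(\log u)^{-\alpha}$. So $(\mathrm R_0)$ holds and $\Lc^*(t)/t$ tends in law to $1/\Rc$.
\item If $V$ lives on a lattice and $\Psi$ has a root in $(0,1)$, then $G$ is not regularly varying (Lemma \ref{lattice}). The non-lattice assumption in Corollary \ref{coro} thus cannot be dropped.
\end{itemize}

Let us describe the method. The picture is the one of \cite{ADV,Vech}: each deep valley contributes a peak of local time $\ell$ and a duration $\ell R$, where $R$ measures the width of its bottom. Our valleys are ladder excursions, as in \cite{ESZ}, but we select them by the size of $J$ and not by their height. For every $V$, the function $G$ satisfies a doubling inequality. This makes the rescaled valleys relatively compact, and their limit points can be computed from those of $G(v\,\cdot)/G(\cdot)$. We then study the inverse of $\Lc^*$, as was done for Brownian motion in \cite{CF}. It is close to a geometric sum, which gives \eqref{darling}, a variant of Darling's formula \cite{Dar}. The mean of this sum satisfies a linear identity, which turns the converse into a convolution equation of Choquet--Deny type.

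Section \ref{valleys} describes the valleys and the way $X$ crosses them, with no hypothesis on $G$. Sections \ref{big} and \ref{small} deal with the sublinear and the linear regime. Section \ref{estimates} contains the estimates used along the way, whose proofs rely on no result of Sections \ref{valleys}--\ref{small}, and the proof of Proposition \ref{propI}.

\subsection{Facts and notations}

The letters $c,C$ denote positive finite constants. They may depend on the law of $V$ and on fixed parameters, but never on the quantities called $a$, $u$, $\delta$. We write $P^V,E^V$ for the quenched law and $\Pp,\E$ for the annealed one. We use the standard theory of regular variation \cite{BGT}. In particular, $\mu$ is slowly varying if and only if
\[ q(u):=\mu(u)/(uG(u)) \]
tends to $+\infty$. For $\kappa<1$, $\mu$ is regularly varying with index $1-\kappa$ if and only if $(\mathrm R_\kappa)$ holds, and then $q(u)\to1/(1-\kappa)$.

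Let $H(r)$ be the hitting time of $r$ by $X$, and $\sigma(a):=\inf\{t:\Lc^*(t)>a\}$. Then
\begin{equation}\label{inverse}
\{\Lc^*(t)\le a\}=\{\sigma(a)\ge t\}.
\end{equation}
With $A(x):=\int_0^xe^V$, there are a Brownian motion $B$ independent of $V$ and a continuous time change $\phi$ such that $A(X(t))=B(\phi(t))$ and
\begin{equation}\label{repr}
\Lc(t,x)=e^{-V(x)}\Lc_B(\phi(t),A(x)),
\end{equation}
where $\Lc_B$ is the local time of $B$. Let $Q$ be a two-dimensional squared Bessel process from $0$, independent of $V$, and $Q^*:=\sup_{[0,1]}Q$. By the Ray--Knight theorem, given $V$ and for $0<r\le+\infty$,
\begin{equation}\label{RK}
(\Lc(H(r),x))_{0\le x<r}\overset{\mathrm{law}}{=}\big(e^{-V(x)}Q(A(r)-A(x))\big)_{0\le x<r}.
\end{equation}
In particular $\Lc(H(r),x)$ is exponential under $P^V$, with mean $2\int_x^re^{V(y)-V(x)}dy$. We denote by $\ee$ an exponential variable of mean $1$, independent of everything else.

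For excursion theory we follow \cite[Chapters IV and VI]{Ber}. When $0$ is irregular for $V-\underline V$, the local time involves auxiliary exponential variables, which we regard as part of the environment. Put $\Sigma(s):=\int_0^{\rho(s)}e^{V-\underline V}$. Then $(\rho,Y,\Sigma,\Lambda)$ is a L\'evy process with non-decreasing coordinates, the jumps of $\Sigma$ are the values of $J$, and
\begin{equation}\label{ladder}
\int_0^{\rho(s)}e^V=\int_{(0,s]}e^{-Y(r-)}d\Sigma(r).
\end{equation}
For $z>0$, let $\Pp_z$ be the law of $\xi=z+V$ killed at its entrance time $\zeta$ in $(-\infty,0]$. The function $G_z(u):=\Pp_z(J>u)$ is non-decreasing in $z$. Under $\N$, $\xi$ is strongly Markovian with transitions $(\Pp_z)$, and $\N[\zeta]\le1$. Since $-V$ is not a subordinator, $\N(\sup\xi>z)>0$ for all $z$, so $G>0$. Since $V$ is transient,
\begin{equation}\label{trans}
\sup_{z\in\mathbb R}\E\int_0^{+\infty}\un_{z\le V(x)\le z+1}dx<+\infty.
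\end{equation}
Finally, Lemma \ref{lemdoub} provides $\beta\ge1$ such that
\begin{equation}\label{doub}
G(u)\le C(v/u)^\beta G(v)\qquad(0<u\le v,\ v\ge1).
\end{equation}
We fix an integer $p\ge\beta+1$.

\section{Path decomposition of a general L\'evy process}\label{valleys}

\subsection{The valleys}

For $u\ge1$, a \emph{$u$-valley} is an excursion of $V-\underline V$ with $J>u$. The $u$-valleys occur at local times $s_1<s_2<\dots$, which form a Poisson process of rate $G(u)$. The $i$-th one begins at $m_i:=\rho(s_i-)$ and ends at $d_i:=\rho(s_i)$. We set $s_0=d_0=0$. By the law of large numbers for $\rho$,
\begin{equation}\label{llnrho}
\sup_{i\ge1}\big(|m_i/s_i-1|+|d_i/s_i-1|\big)\underset{u\to+\infty}{\longrightarrow}0\quad\text{in probability}.
\end{equation}
Let $J_i$ be the value of $J$ for the $i$-th valley. For $x\in[d_{i-1},d_i)$ define
\[ w_i(x):=e^{\underline V(m_i)-V(x)}\le1,\qquad A_i(x):=\int_{m_i}^x\frac{dy}{w_i(y)}, \]
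and put
\[ R_i^-:=\int_{d_{i-1}}^{m_i}w_i,\qquad R_i^+:=\int_{m_i}^{d_i}w_i\un_{A_i<u/2},\qquad R_i:=R_i^-+R_i^+. \]
The increments of $V$ on the intervals $[d_{i-1},d_i]$ form an i.i.d.\ sequence. The $i$-th valley has law $\N(\cdot\,|J>u)$, and is independent of $(s_k)_k$ and of the path before $m_i$.

A sequence $a_n\to+\infty$ is called \emph{admissible} if $G(va_n)/G(a_n)\to g(v)$ at the continuity points of some right-continuous function $g:(0,+\infty)\to(0,+\infty)$. By \eqref{doub} and Helly's theorem, every sequence tending to $+\infty$ has an admissible subsequence, and $g(v)\le C(1+v^{-\beta})$. Condition $(\mathrm R_\kappa)$ means that $g(v)=v^{-\kappa}$ for all admissible sequences. Let $\nu$ be the measure on $(0,+\infty]$ with $\nu((v,+\infty])=g(v)$. It may charge $+\infty$. We put
\[ \mathcal Kf(z):=\int_{[0,z)}U(dy)\int\nu(dj)f(e^{z-y}j). \]
From now on we write $a$ for $a_n$, and we use the valleys with $u=\delta a$, where $\delta>0$ stays fixed while $a\to+\infty$. Along an admissible sequence, $\delta$ is always a continuity point of $g$.

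\subsection{Law of the valleys}\label{law}

\begin{prop}\label{right}
We have $\E[(R_1^+)^2]\le C$ for $u\ge2$. For each admissible sequence there is a measure $\Pi(dj,dr)$ on $(0,+\infty]\times[0,+\infty)$, with first marginal $\nu$, such that for every $\delta$ the law of $(J_1/a,R_1^+)$ converges to $\Pi(\cdot\,|j>\delta)$. For measurable $f\ge0$ and $\lambda>0$,
\begin{equation}\label{Pi}
\Pi\big[f(j)(1-e^{-\lambda r})\big]=\lambda\,\N\Big[\int_0^\zeta e^{-\xi(x)-\lambda R(x)}\mathcal Kf(\xi(x))dx\Big].
\end{equation}
\end{prop}

\begin{proof}
Under $\N$, write $R^+:=\int_0^\zeta e^{-\xi(x)}\un_{J(x)<u/2}dx$. If $J>u$ and $J(x)<u/2$, then $J-J(x)>u/2$. The Markov property, two applications of Lemma \ref{occup} and \eqref{doub} therefore give
\[ \N[(R^+)^2;J>u]\le2\N\Big[\int_0^\zeta e^{-\xi(x)}\E_{\xi(x)}\Big[\int_0^\zeta e^{-\xi(y)}G_{\xi(y)}(u/2)dy\Big]dx\Big]\le CG(u). \]
This is the first claim. It implies that $(J_1/a,R_1^+)$ is tight in $[\delta,+\infty]\times[0,+\infty)$.

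Let $f$ be continuous on $[0,+\infty]$ and null on $[0,\delta]$. Put $f_a(z,j):=\E_z[f((j+J)/a)]/G(a)$. By the Markov property,
\[ \frac{\N[f(J/a)(1-e^{-\lambda R^+})]}{G(a)}=\lambda\,\N\Big[\int_0^\zeta\un_{J(x)<u/2}\,e^{-\xi(x)-\lambda R(x)}f_a(\xi(x),J(x))dx\Big]. \]
For $j<u/2$ we have $|f_a(z,j)|\le\|f\|_\infty G_z(u/2)/G(a)$. By Lemma \ref{onejump}, this is bounded for bounded $z$. The same lemma and the uniform continuity of $f$ give $f_a(z,j)\to\mathcal Kf(z)$ for fixed $z,j$. As $\N[\zeta]\le1$, dominated convergence applies to the part of the integral where $\xi(x)\le y$. By Lemma \ref{occup}, the remaining part tends to $0$ as $y\to+\infty$, uniformly in $a$. Hence the right-hand side converges to that of \eqref{Pi}.

Together with the convergence of the first marginal, this identifies the limit points uniquely. Since \eqref{Pi} does not involve $\delta$, the limits for different $\delta$ come from a single measure $\Pi$. The identity extends to all $f\ge0$ by a monotone class argument.
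\end{proof}

If $g(v)=v^{-\kappa}$, then $\mathcal Kf=\nu(f)W$. In that case \eqref{Pi} shows that \eqref{Rplus} defines a probability law, and that $\Pi$ is the product of $\nu$ and of this law.

In general, for $k=1,2$, define a measure $\chi_k$ on $(0,+\infty)$, depending only on the law of $V$, by
\[ \int F\,d\chi_k:=k\,\N\Big[\int_0^\zeta R(x)^{k-1}e^{-\xi(x)}\int_{[0,\xi(x))}F(\xi(x)-y)U(dy)\,dx\Big]. \]
Divide \eqref{Pi} by $\lambda$, and take the value and the derivative at $\lambda=0+$. With the moment bound of Proposition \ref{right} and Fatou's lemma, we obtain
\begin{equation}\label{moments}
\Pi[r^k;j>v]=\int g(ve^{-y})\chi_k(dy)\le Cg(v),\qquad v>0,\ k=1,2.
\end{equation}

We next treat the left side of a valley, and show that a valley has only one bottom.

\begin{lemma}\label{left}
Let $u\to+\infty$. Then $R_1^-$ converges in distribution to $\Rc_-$, $\E[R_1]$ is bounded, and $\int_0^{d_1}w_1$ is tight. For $0<\epsilon<1/2$, let $E_\epsilon$ be the set of $x\in[0,d_1)$ such that $A_1(x)<-\epsilon u$ or $\epsilon u<A_1(x)<J_1-\epsilon u$. Then
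\[ \sup_{E_\epsilon}w_1+\int_{E_\epsilon}w_1+\sup_{[0,m_1-\epsilon/G(u)]}w_1\longrightarrow0\quad\text{in probability}. \]
\end{lemma}

\begin{proof}
On $[0,s_1)$, the process $(\rho,Y,\Sigma,\Lambda)$ is a L\'evy process killed at an independent exponential time, so its law is invariant under time reversal. Thus $R_1^-$ has the law of $\int_{(0,s_1)}e^{-Y}d\Lambda$. This variable increases to $\Rc_-$, which is integrable by Lemma \ref{Rminus}.

Fix $s>0$ and, on the event $\{s_1>s\}$, whose probability tends to $1$, let $x_s:=\rho(s_1-s)$. By time reversal, $m_1-x_s$ and $|A_1(x_s)|$ are stochastically smaller than $\rho(s)$ and $e^{Y(s)}\Sigma(s)$. So with probability tending to $1$, all $x$ such that $A_1(x)<-\epsilon u$ or $x\le m_1-\epsilon/G(u)$ lie in $[0,x_s]$. On this interval, the supremum and the integral of $w_1$ are stochastically smaller than $e^{-Y(s)}$ and $\int_s^{+\infty}e^{-Y}d\Lambda$. Both tend to $0$ as $s\to+\infty$.

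On the right of $m_1$, \eqref{doub} gives $\N(\cdot\,|J>u)\le C\epsilon^{-\beta}\N(\cdot\,|J>\epsilon u)$. Under the last law, $\xi$ evolves as the killed L\'evy process after the stopping time $x_0$ defined by $J(x_0)=\epsilon u$. Let $y\ge0$. By the Markov property at the first passage below $y$ after $x_0$, the probability that some $x>x_0$ satisfies $\xi(x)<y$ and $J-J(x)>\epsilon u$ is at most $\Pp(e^yI>\epsilon u)$, which tends to $0$. By \eqref{trans}, the mean of $\int_{x_0}^\zeta e^{-\xi}\un_{\xi\ge y}$ is at most $Ce^{-y}$. Taking $y$ large completes the proof of the last claim. Taking $y=0$ gives the tightness.
\end{proof}

\subsection{The diffusion across the valleys}

Let $0<\delta<1$. Apply \eqref{repr} between the times $H(m_k)$ and $H(d_k)$, and rescale the Brownian motion by $a$. For such times $t$ and for $x\in[d_{k-1},d_k)$,
\begin{equation}\label{cross}
\Lc(t,x)-\Lc(H(m_k),x)=a\,w_k(x)\Lc_{B_k}\big(\phi_k(t),A_k(x)/a\big).
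\end{equation}
Here the $B_k$ are independent Brownian motions, independent of $V$, and $\phi_k$ increases continuously from $0$ to the hitting time of $J_k/a$ by $B_k$. Put $\ell_k(t):=\Lc_{B_k}(\phi_k(t),0)$. We extend it by $0$ before $H(m_k)$ and by its final value $\ell_k$ after $H(d_k)$. We have $\ell_k=2\ee_kJ_k/a$, where the $\ee_k$ are independent copies of $\ee$.

Let $a\alpha_k$ and $a\tau_k$ be the supremum and the integral of $\Lc(H(m_k),\cdot)$ on $[d_{k-1},m_k]$. The vectors $(s_k-s_{k-1},\ell_k,R_k,\alpha_k,\tau_k)$ are i.i.d.\ under $\Pp$. Indeed, they are independent under $P^V$, and by \eqref{RK} the quenched law of the $k$-th one depends only on the $k$-th piece of the environment. Lemma \ref{between} reads
\begin{equation}\label{errors}
\E[\alpha_1^p]\le C\delta^p,\qquad\E[\tau_1]\le C\mu(u)/(aG(u)).
\end{equation}

\begin{prop}\label{approx}
Fix $\delta$, $i\ge1$ and $K,\eta>0$, and let $a\to+\infty$. Uniformly in $k\le i$ and in the times $t\le H(d_i)$ such that $\ell_1(t),\dots,\ell_i(t)\le K$,
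\begin{gather}
\op\le\frac ta-\sum_{k\le i}\ell_k(t)R_k\le\sum_{k\le i}\tau_k+\op,\label{ap1}\\
\ell_k(t)\le\frac1a\sup_{[d_{k-1},d_k)}\Lc(t,\cdot)\le\ell_k(t)+\alpha_k+\op,\label{ap2}\\
\frac1a\sup_{[d_{k-1},m_k-\eta/G(a)]}\Lc(t,\cdot)\le\alpha_k+\op,\qquad\frac1a\sup_{(-\infty,0)}\Lc(t,\cdot)=\op.\label{ap3}
\end{gather}
\end{prop}

\begin{proof}
Recall that $t=\int\Lc(t,x)dx$. We split the local time on $[d_{k-1},d_k)$ into three parts. The part accumulated before $H(m_k)$ has supremum at most $a\alpha_k$ and integral at most $a\tau_k$.

By \eqref{repr} and scaling, the part accumulated at $x<d_k$ after $H(d_k)$ is at most $e^{V(d_k)-V(x)}I'\Omega$. Here $I'$ has the law of $I$, because $d_k$ is a stopping time, and $\Omega$ has the law of the maximal local time of a Brownian motion stopped on hitting $1$. On $[d_{k-1},d_k)$ we have $e^{V(d_k)-V}\le w_k$, so this part is tight in supremum and in integral. The same argument with $k=0$ handles $(-\infty,0)$, where $e^{-V}$ is bounded and integrable.

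There remains \eqref{cross}. Let
\[ \omega(\epsilon):=\sup\big\{|\Lc_{B_k}(s,y)-\Lc_{B_k}(s,y')|:\ |y-y'|\le\epsilon,\ \Lc_{B_k}(s,0)\le K\big\}. \]
The law of $\omega$ does not depend on $a$, and almost surely $\omega(0+)=0$ and $\omega(+\infty)<+\infty$. Take $\epsilon<1/2$ and consider the Brownian local time in \eqref{cross}.
\begin{itemize}
\item Where $|A_k|\le\epsilon u$, it is within $\omega(\epsilon)$ of $\ell_k(t)$.
\item Where $A_k\ge J_k-\epsilon u$, it is at most $\omega(\epsilon)$, since it vanishes at the level $J_k/a$.
\item Elsewhere it is at most $\omega(+\infty)$, and there the supremum and the integral of $w_k$ are $\op$ by Lemma \ref{left}.
\end{itemize}
Lemma \ref{left} also shows that $\int w_k\un_{|A_k|\le\epsilon u}=R_k+\op$ and that $\int w_k$ is tight. Let $a\to+\infty$, then $\epsilon\to0$. We find that \eqref{cross}, divided by $a$, has integral $\ell_k(t)R_k+\op$ and supremum at most $\ell_k(t)+\op$. This supremum is at least $\ell_k(t)$, because $w_k(m_k)=1$ or $w_k(m_k-)=1$. On the left of $m_k-\eta/G(a)$ it is $\op$, again by Lemma \ref{left}.
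\end{proof}

For $v>0$ let $N(v):=\min\{k:\ell_k>v\}$, and let $t(v)$ be the first time at which $\ell_{N(v)}(\cdot)$ reaches $v$. Since $\Pp(\ell_1>v)\ge e^{-v/2}G(a)/G(u)$, we have $\E[N(v)]\le CG(u)/G(a)\le C\delta^{-\beta}$. By Wald's identity and \eqref{errors},
\begin{equation}\label{wald}
\E\sum_{k\le N(v)}\alpha_k^p\le C\delta,\qquad\E\sum_{k\le N(v)}\tau_k\le C\frac{\mu(\delta a)}{aG(a)}.
\end{equation}
As $N(v)$ is tight, Proposition \ref{approx} applies with $i=N(v)$. It gives
\begin{equation}\label{tv}
\op\le\frac{t(v)}a-S(v)\le\sum_{k\le N(v)}\tau_k+\op,\qquad S(v):=\sum_{k<N(v)}\ell_kR_k+vR_{N(v)},
\end{equation}
and $v\le\Lc^*(t(v))/a\le v+\max_{k\le N(v)}\alpha_k+\op$. So for fixed $0<v'<v<v''$,
\begin{equation}\label{sandwich}
\sigma(va)\le t(v''),\qquad\limsup_{a\to+\infty}\Pp\big(\sigma(va)<t(v')\big)\le C\delta.
\end{equation}

\begin{lemma}\label{dicho}
Let $a\to+\infty$ along any sequence. Then $a/\sigma(a)$ is tight. If $q(a)$ is bounded, then $\sigma(a)/a$ is tight. If $q(a)\to+\infty$, then $\sigma(a)/a\to+\infty$ in probability.
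\end{lemma}

\begin{proof}
Outside an event of probability $C\delta+o(1)$, we have $\sigma(a)\ge t(1/2)\ge H(m_1)$. Now $2S(1/2)\ge R^-_{N(1/2)}$, and this variable has the law of $R_1^-$, which converges to that of $\Rc_->0$. Since $\delta$ is arbitrary, the first claim follows. By the concavity of $\mu$ and \eqref{doub}, $q(\delta a)\ge c\delta^\beta q(a)$, so the third claim follows from Lemma \ref{lower}. For the second one take $\delta=1/2$, and use $\sigma(a)\le t(2)$, \eqref{wald}, \eqref{tv} and $\E[S(2)]\le2\E[N(2)]\E[R_1]\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thconv}(i)]
By \eqref{inverse}, $\Lc^*(t)/t\to0$ in probability if and only if $\sigma(a)/a\to+\infty$ in probability. By Lemma \ref{dicho}, this is equivalent to $q(a)\to+\infty$.
\end{proof}

We close this section with the limit law of $(\ell_1,R_1)$ along an admissible sequence. Let $\M$ be the image of $\Pi(dj,dr)\otimes\Pp$ under $(\ell,R):=(2\ee j,r+\Rc_-)$, and let $\M_\delta$ be the image of its restriction to $\{j>\delta\}$. By Proposition \ref{right} and Lemma \ref{left},
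\begin{equation}\label{Mconv}
\frac{G(u)}{G(a)}\Pp\big((\ell_1,R_1)\in\cdot\,\big)\longrightarrow\M_\delta\quad\text{weakly}.
\end{equation}
Moreover $\M_\delta\uparrow\M$ as $\delta\downarrow0$. The function
\[ h(v):=\M(\ell>v)=\E[g(v/2\ee)]=v\int_0^{+\infty}g(1/2z)e^{-vz}dz \]
is finite, positive and continuous. Put $\hat G(v):=\E[G(v/2\ee)]$. By \eqref{doub}, $\hat G\asymp G$ at infinity and $\hat G(va)/G(a)\to h(v)$. If $g(v)=v^{-\kappa}$, then $h(v)=2^\kappa\Gamma(\kappa+1)v^{-\kappa}$. Conversely,
\begin{equation}\label{htog}
h(v)=h(1)v^{-\kappa}\text{ for all }v\quad\Longrightarrow\quad g(v)=v^{-\kappa}\text{ for all }v.
\end{equation}
Indeed, $g$ is then a multiple of $v^{-\kappa}$ by injectivity of the Laplace transform. It is thus continuous at $1$, which forces $g(1)=1$.

\section{Supremum of the local time when $\kappa\ge1$}\label{big}

\subsection{The local time at hitting times}

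The following lemma holds for every $V$.

\begin{lemma}\label{expo}
As $a\to+\infty$, $\ \sup_{r\ge0}\big|\Pp(\Lc^*(H(r))\le a)-e^{-r\hat G(a)}\big|\to0$.
\end{lemma}

\begin{proof}
Both terms are monotone in $r$. So it suffices to prove that, along an admissible sequence and for $\gamma>0$, $\Pp(\sigma(a)\ge H(\gamma/G(a)))\to e^{-\gamma h(1)}$. By thinning, $G(a)s_{N(v)}$ is exponential, with a parameter that tends to $\M_\delta(\ell>v)$. By \eqref{llnrho}, $G(a)m_{N(v)}$ and $G(a)d_{N(v)}$ have the same limit law. Since $H(m_{N(v)})\le t(v)\le H(d_{N(v)})$, \eqref{sandwich} shows that for $v'<1<v''$ all limit points of our probability lie between $e^{-\gamma\M_\delta(\ell>v')}-C\delta$ and $e^{-\gamma\M_\delta(\ell>v'')}$. Let $\delta\to0$, then $v',v''\to1$.
\end{proof}

Recall that $r(t)=t/\mathsf m(t)$, where $\mathsf m(t):=2\E[I\wedge t]$. This function is continuous and tends to $+\infty$.

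\begin{lemma}\label{lln}
If $\mu$ is slowly varying, then $H(\gamma r(t))/t\to\gamma$ in probability for every $\gamma>0$.
\end{lemma}

\begin{proof}
We use the stopping times $\theta_k$ of Section \ref{estimates}. We have $I\le\sum_{k\ge0}e^{-k}\int_{\theta_k}^{\theta_{k+1}}e^{V-V(\theta_k)}$, and each of these integrals has the law of $J/e$ under $\Pp_1$. Since $\sum_k(2/e)^k<4$, if $I>t$ then for some $k$ the $k$-th integral exceeds $2^kt/4$. So Lemma \ref{onejump}, \eqref{doub} and Potter's bounds give
\[ \Pp(I>t)\le C\sum_{k\ge0}G(2^kt)=o\Big(\sum_{k\ge0}\frac{\mu(2^kt)}{2^kt}\Big)=o(\mu(t)/t). \]
Also $\mathsf m(t)\ge c\mu(t)$ by Lemma \ref{lemdoub}. Hence $\mathsf m$ is slowly varying. If $\Xi>0$ is integrable and independent of $I$, the concavity of $\mathsf m$ and dominated convergence give
\begin{equation}\label{Xi}
\E[(\Xi I)\wedge t]\sim\E[\Xi]\,\mathsf m(t)/2,\qquad\text{and therefore}\qquad\Pp(\Xi I>t)=o(\mathsf m(t)/t).
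\end{equation}

Let $r:=\gamma r(t)$ and $Z(x):=\Lc(+\infty,x)$, which has the law of $2\ee I$ for $x\ge0$. The time spent in $(-\infty,0)$ is finite, and the time spent in $(-\infty,r)$ after $H(r)$ has the same law. So $H(r)-\int_0^rZ$ is tight. Fix $\epsilon>0$ and let $f(z):=z\wedge\epsilon t$. The mean number of $k$ with $\theta_k\le r$ is $O(r)$, so \eqref{block} and \eqref{Xi} give
\[ \Pp\Big(\sup_{[0,r]}Z>\epsilon t\Big)\le Cr\,\Pp(eQ^*I>\epsilon t)\longrightarrow0. \]
We may thus replace $\int_0^rZ$ by $\int_0^rf(Z)$, whose mean is equivalent to $\gamma t$.

To bound the variance, take $0\le x<y$ and write $Z(x)=\Lc(H(y),x)+Z'$. Under $\Pp$, the variable $Z(y)$ is independent of $\Lc(H(y),x)$ and of $V(y)-V(x)$. By the Ray--Knight theorem, $E^V[Z'\,|Z(y)]=Z(y)e^{V(y)-V(x)}$. Since $f$ is subadditive and $f(z)\le\sqrt{\epsilon tz}$, Jensen's inequality gives
\[ \mathrm{Cov}\big(f(Z(x)),f(Z(y))\big)\le\E[f(Z')f(Z(y))]\le\sqrt{\epsilon t}\;\E\big[f(Z(0))\sqrt{Z(0)}\big]\,e^{(y-x)\Psi(1/2)}. \]
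By \eqref{Xi} and Potter's bounds, the last expectation is at most $C\sqrt{\epsilon t}\,\mathsf m(\epsilon t)$ for large $t$. Also $\E[\sqrt I]<+\infty$ and $I>e^{V(1)}I'$, with $I'$ a copy of $I$ independent of $V(1)$, so $\Psi(1/2)<0$. The variance of $\int_0^rf(Z)$ is therefore at most $C\epsilon t^2$ for large $t$, with $C$ independent of $\epsilon$. We conclude by Chebyshev's inequality, letting $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thbig} and of its converse}

\begin{proof}[Proof of Theorem \ref{thbig}]
Since $\kappa\ge1$, $\mu$ is slowly varying. Take $a:=b(t)$, so that $G(a)r(t)\to1$, and let $i$ be the first index with $G(a)s_i>1$. Then $\E[i]\le C\delta^{-\beta}$ and, as in \eqref{wald}, $\E\sum_{k\le i}\alpha_k^p\le C\delta$.

By \eqref{Mconv}, the points $(G(a)s_k,\ell_k)$, $k\ge1$, converge in law to a Poisson process with intensity $ds\otimes\M_\delta(\ell\in\cdot)$. Almost surely this process has no point with $s=1$ or $\ell=+\infty$. So \eqref{llnrho} and Lemma \ref{lln} show that $H(d_{i-1})\le t\le H(m_i)$ with probability tending to $1$. On this event $\ell_k(t)=\ell_k$ for $k<i$, and $\ell_i(t)=0$.

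Let $k^*$ be the index of the largest $\ell_k$, $k<i$. Consider the event that $\max_{k\le i}\alpha_k<\epsilon$ and that $\ell_{k^*}-2\epsilon$ is larger than $0$ and than all the other $\ell_k$, $k<i$. On this event, \eqref{ap2}, \eqref{ap3} and \eqref{llnrho} yield
\[ |\Lc^*(t)/a-\ell_{k^*}|\le\epsilon+\op,\qquad G(a)F^*(t)=G(a)s_{k^*}+\op. \]
As $\delta\downarrow0$, the limiting Poisson processes on $[0,1]\times(0,+\infty)$ increase to the one with intensity $ds\otimes\M(\ell\in\cdot)$, where $\M(\ell>v)=2^\kappa\Gamma(\kappa+1)v^{-\kappa}$. The latter has a unique highest point, at a positive distance above the others. Its height is $\mathcal F(\kappa,2\Gamma(\kappa+1)^{1/\kappa})$, and its abscissa is uniform and independent of the height. Letting $t\to+\infty$, then $\delta\to0$, then $\epsilon\to0$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thconv}(ii) when $b(t)=o(t)$]
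Here $\Lc^*(t)/t\to0$, so $\mu$ is slowly varying by part (i). Lemmas \ref{expo} and \ref{lln} give
\[ \sup_{a>0}\big|\Pp(\Lc^*(t)\le a)-e^{-r(t)\hat G(a)}\big|\underset{t\to+\infty}{\longrightarrow}0, \]
bounded values of $a$ being handled by monotonicity. If $F$ is the limit distribution function, it follows that $r(t)\hat G(yb(t))\to-\log F(y)$ at its continuity points $y>0$. This limit is finite for some $y$, so $b(t)\to+\infty$. It is also positive for some $y$. By \eqref{doub} and $\hat G\asymp G$, it is finite and positive for all $y$.

Choose $t_n$ with $r(t_n)=n$. The sequential criterion for monotone functions \cite[VIII.8, Lemma 3]{Fel} shows that $\hat G$ is regularly varying, with some index $-\kappa$. Then $h(v)=h(1)v^{-\kappa}$ for every admissible sequence, and \eqref{htog} gives $(\mathrm R_\kappa)$.
\end{proof}

\section{Supremum of the local time when $0\le\kappa<1$}\label{small}

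\subsection{Proof of Theorem \ref{thsmall}}

The theorem and its converse both come from the following proposition, which assumes no regular variation.

\begin{prop}\label{sublim}
Consider an admissible sequence. Assume that there is $C_0$ such that, for each $\delta\in(0,1)$, we eventually have $q\le C_0$ on $[\delta a,a]$. Then $\int_0^1h<+\infty$, and for each $v>0$, $\sigma(va)/a$ converges in distribution to a finite variable $\mathcal S(v)$ with
\begin{gather}
\E\big[e^{-\lambda\mathcal S(v)}\big]=\Theta(v,\lambda):=\frac{\M[e^{-\lambda vR};\ell>v]}{h(v)+\M[1-e^{-\lambda\ell R};\ell\le v]},\label{Theta}\\
\E[\mathcal S(v)]=\frac v{h(v)}\int_0^{+\infty}h(ve^{-y})\varpi(dy)<+\infty.\label{mean}
\end{gather}
Here $\varpi$ is the convolution of the exponential law of mean $1$ with the measure $\E[\Rc_-]\delta_0+\chi_1$.
\end{prop}

\begin{proof}
Fatou's lemma gives $\int_0^1g\le C_0$. Hence $\int_0^1h=\E[2\ee\int_0^{1/2\ee}g]<+\infty$. By \eqref{moments},
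\[ \M[R;\ell>z]=\E[\Rc_-]h(z)+\int h(ze^{-y})\chi_1(dy)\le Ch(z). \]
Integrating over $z\in(0,v)$, we get
\begin{equation}\label{lin}
\M[(\ell\wedge v)R]=v\int h(ve^{-y})\varpi(dy)<+\infty.
\end{equation}
Thus $\Theta$ is well defined and continuous in $v$. Moreover,
\[ \frac{1-\Theta(v,\lambda)}\lambda=\frac{\lambda^{-1}\M[1-e^{-\lambda(\ell\wedge v)R}]}{h(v)+\M[1-e^{-\lambda\ell R};\ell\le v]}\underset{\lambda\to0}{\longrightarrow}\frac{\M[(\ell\wedge v)R]}{h(v)}. \]
So $\Theta(v,0+)=1$, and \eqref{mean} will follow from \eqref{Theta} and \eqref{lin}.

Summing over the values of $N(v)$ in \eqref{tv} gives
\[ \E\big[e^{-\lambda S(v)}\big]=\frac{\E[e^{-\lambda vR_1};\ell_1>v]}{\Pp(\ell_1>v)+\E[1-e^{-\lambda\ell_1R_1};\ell_1\le v]}. \]
By \eqref{Mconv} this tends to $\Theta_\delta(v,\lambda)$, defined as $\Theta$ with $\M_\delta$ in place of $\M$. On $[\delta a,a]$ we have $(\log\mu)'(z)\ge1/(C_0z)$, so $\mu(\delta a)\le\delta^{1/C_0}\mu(a)$. The second expectation in \eqref{wald} is therefore at most $C\delta^{1/C_0}$. By \eqref{tv} and \eqref{sandwich}, for $v'<v<v''$, all limit points of $\E[e^{-\lambda\sigma(va)/a}]$ lie between
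\[ \Theta_\delta(v'',\lambda)-C\delta^{1/C_0}\quad\text{and}\quad\Theta_\delta(v',\lambda)+C\delta. \]
It remains to let $\delta\to0$, then $v',v''\to v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsmall}]
Under $(\mathrm R_\kappa)$, every sequence tending to $+\infty$ is admissible with $g(v)=v^{-\kappa}$, and $q\to1/(1-\kappa)$. So Proposition \ref{sublim} applies. As noted after Proposition \ref{right}, $\Pi$ is a product measure. Hence $\M$ is the product of its first marginal, whose tail is $h(1)v^{-\kappa}$, and of the law of $\Rc$. Therefore $\Theta(1,\lambda)$ is the right-hand side of \eqref{darling}. It is at most $\varphi(\lambda)$, so $\mathcal S(1)>0$ almost surely. By \eqref{inverse}, $\Lc^*(t)/t$ converges in distribution to $1/\mathcal S(1)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thconv}}

We use the following case of the theorem of Lau and Rao \cite{LR}. Let $\pi$ be an absolutely continuous $\sigma$-finite measure on $(0,+\infty)$, and let $f$ be positive and continuous on $\mathbb R$, with $f(x)=\int f(x+y)\pi(dy)$ for all $x$. Then $f(x)=f(0)e^{\kappa x}$, where $\kappa$ is the unique solution of $\int e^{\kappa y}\pi(dy)=1$.

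Assume that $\Lc^*(t)/b(t)$ converges in law to a finite variable $\mathcal Y$ with $\Pp(\mathcal Y>0)>0$, where $b$ is regularly varying and is not $o(t)$. By Lemma \ref{dicho} and \eqref{inverse}, $\Lc^*(t)/t$ is tight. So $\eta(t):=b(t)/t$ is bounded for large $t$. Being regularly varying, bounded and not tending to $0$, it is slowly varying.

\emph{Step 1: the limit points are powers.} Take an admissible sequence along which $\eta(a)\to\eta_0>0$. For every $s>0$, $\Lc^*(sa)/a$ converges in law to $s\eta_0\mathcal Y$. By \eqref{inverse}, $\sigma(va)/a$ converges in law to $v/(\eta_0\mathcal Y)$, which is finite with positive probability.

By Lemma \ref{dicho}, $q(a)$ cannot tend to $+\infty$ along any such sequence. It follows that $q$ is bounded on each set $\{a\ge1:\eta(a)\ge\epsilon\}$, $\epsilon>0$. By the uniform convergence theorem for $\eta$, the hypothesis of Proposition \ref{sublim} is satisfied. So $\mathcal S(v)$ has the law of $v/(\eta_0\mathcal Y)$, $\E[1/\mathcal Y]$ is finite, and \eqref{mean} becomes
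\[ \frac{\E[1/\mathcal Y]}{\eta_0}\,h(v)=\int_0^{+\infty}h(ve^{-y})\varpi(dy),\qquad v>0. \]
The Lau--Rao theorem, applied to $f(x)=h(e^{-x})$, gives $h(v)=h(1)v^{-\kappa}$, where $\kappa=\kappa(\eta_0)$ is determined by
\[ \int e^{\kappa y}\varpi(dy)=\E[1/\mathcal Y]/\eta_0. \]
The map $\eta_0\mapsto\kappa(\eta_0)$ is injective. As $h$ is non-increasing and integrable at $0$, we have $0\le\kappa<1$. By \eqref{htog}, $g(v)=v^{-\kappa}$. In particular, if $\eta$ converges, then all admissible sequences give the same power and $(\mathrm R_\kappa)$ holds. This covers $b(t)=t$.

\emph{Step 2: $\eta$ converges.} Suppose not. Since $\eta$ is slowly varying, its limit points fill a non-trivial interval. So Step 1 produces uncountably many values of $\kappa$; let $\kappa^*\le1$ be their supremum. For each of them, \eqref{darling} is the Laplace transform of a multiple of $1/\mathcal Y$. Put $r_k(\kappa):=\E[\Rc^k]$, which is finite for $k=1,2$ by \eqref{moments} and Lemma \ref{Rminus}. Expanding \eqref{darling} to second order gives
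\begin{equation}\label{cvar}
\frac{\E[\mathcal Y^{-2}]}{\E[\mathcal Y^{-1}]^2}=\frac{2(1-\kappa)^2}{2-\kappa}\,\frac{r_2(\kappa)}{r_1(\kappa)^2}+2\kappa.
\end{equation}
By \eqref{moments}, $\E[\Rc_+^k]=\int_{(0,+\infty)}e^{\kappa y}\chi_k(dy)$. So $r_k$ extends to a positive real-analytic function on $(-\infty,\kappa^*)$, which tends to $\E[\Rc_-^k]$ at $-\infty$. Since \eqref{cvar} holds at uncountably many points of $(-\infty,\kappa^*)$, it holds on the whole half-line. But $\Rc_-$ is not constant by Lemma \ref{Rminus}, so $r_2/r_1^2$ has a limit larger than $1$ at $-\infty$. The right-hand side of \eqref{cvar} thus tends to $+\infty$ as $\kappa\to-\infty$, a contradiction. This proves (ii).

Finally, $\mu$ is concave and increasing, so if it is regularly varying, its index lies in $[0,1]$. The last assertion of Theorem \ref{thconv} therefore follows from (i), from Theorem \ref{thsmall} and from Step 1 with $b(t)=t$. \qed

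\section{Some estimates on $V$ and on the diffusion in $V$}\label{estimates}

As in \cite{ADV,Vech}, we cut the path at the stopping times $\theta_0:=0$ and
\[ \theta_{k+1}:=\inf\{x>\theta_k:\ V(x)\le V(\theta_k)-1\}. \]
They are zeros of $V-\underline V$. Throughout this section, $s_1,m_1,d_1$ refer to the first $u$-valley.

\subsection{Estimates on $V$}

\begin{lemma}\label{lemdoub}
Inequality \eqref{doub} holds for some $\beta\ge1$. Moreover, for $u\ge1$,
\[ cG(u)\le\Pp(m_1<\theta_1)\le CG(u),\qquad\Pp\Big(\int_0^{\theta_1}e^V>u\Big)\ge cG(u),\qquad\E\Big[u\wedge\int_0^{\theta_1}e^V\Big]\ge c\mu(u). \]
\end{lemma}

\begin{proof}
We have $\{Y(s_1-)<1\}\subset\{m_1<\theta_1\}\subset\{Y(s_1-)\le1\}$. By the compensation formula, the last event has probability at most $U([0,1])G(u)$, and the first one has probability $G(u)\int_0^{+\infty}\Pp(Y(s)<1,s<s_1)ds$. This integral is positive and non-decreasing in $u$, which gives the first claim.

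On $\{m_1<\theta_1\}$ we have $d_1\le\theta_1$ and $\int_0^{\theta_1}e^V>u/e$. Hence $G_2(eu)\ge cG(u)$. By the Markov property at the first passage above $2$,
\[ G(eu)\ge\N(\sup\xi>2)\,G_2(eu)\ge cG(u),\qquad u\ge1. \]
Iterating, and using $G(u)\le\mu(1)/u$ for $u\le1$, we obtain \eqref{doub}. The second claim follows by replacing $u$ with $eu$, and the third by integration.
\end{proof}

Let $\Sigma^u$ be $\Sigma$ deprived of its jumps larger than $u$, and put $I^u:=\int_0^{+\infty}e^{-Y(s-)}d\Sigma^u(s)$. By \eqref{ladder}, $\int_0^{m_1}e^V\le I^u$.

\begin{lemma}\label{trunc}
For $u\ge1$, $\E[I^u]\le C\mu(u)$ and $\E[(I^u)^p]\le Cu^pG(u)$.
\end{lemma}

\begin{proof}
We have $I^u\le\sum_{k\ge0}e^{-Y(k)}(\Sigma^u(k+1)-\Sigma^u(k))$. The two factors of each term are independent, and the norms of $e^{-Y(k)}$ decrease geometrically. So it suffices to bound $\Sigma^u(1)$. Its mean is at most $C+\mu(u)\le C\mu(u)$. Next, $\Sigma^u(1)$ is the sum of $\Sigma^1(1)$, which has all moments, and of a compound Poisson variable of rate at most $G(1)$. Hence, by \eqref{doub} and $p>\beta$,
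\[ \E[\Sigma^u(1)^p]\le C+C\N[J^p;1<J\le u]\le C+C\int_1^uv^{p-1}G(v)dv\le Cu^pG(u).\qedhere \]
\end{proof}

\begin{lemma}\label{onejump}
Fix $z>0$. Then $G_z(u)\le CG(u)$ for $u\ge1$. Along an admissible sequence, $\E_z[f(J/a)]/G(a)\to\mathcal Kf(z)$ for every $f$ that is continuous on $[0,+\infty]$ and null near $0$.
\end{lemma}

\begin{proof}
Let $S_z:=\inf\{s:Y(s)\ge z\}$, so that $\E[S_z]=U([0,z))<+\infty$. By \eqref{ladder}, under $\Pp_z$ we may write $J=\int_{(0,S_z]}e^{z-Y(s-)}d\Sigma(s)$. Let $n_u$ be the number of $u$-valleys up to local time $S_z$. The compensation formula and the Markov property give $\E[n_u]\le CG(u)$ and $\E[n_u(n_u-1)]\le CG(u)^2$. The first claim follows from $G_z(u)\le\E[n_u]+\Pp(e^zI^u>u)$ and Lemma \ref{trunc}.

Now put $F:=\sum_{s\le S_z}f(e^{z-Y(s-)}\Delta\Sigma(s)/a)$. By compensation and bounded convergence, $\E[F]/G(a)\to\mathcal Kf(z)$. Suppose that $f$ vanishes on $[0,2\gamma]$, and let $\omega_f$ be its modulus of continuity. Take $\eta<\gamma$, $\delta<\gamma e^{-z}\wedge1$ and $u=\delta a$.

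If $n_u\le1$ and $e^zI^u\le\eta a$, then $J/a$ is within $\eta$ of the contribution $j$ of the only $u$-valley (with $j=0$ if there is none), and $F=f(j)$. So $|f(J/a)-F|\le\omega_f(\eta)\un_{j>\gamma}$. In all cases,
\[ |f(J/a)-F|\le\omega_f(\eta)\,n_{\gamma e^{-z}a}+2\|f\|_\infty\big(\un_{e^zI^u>\eta a}+n_u(n_u-1)\big). \]
By Lemma \ref{trunc} and \eqref{doub}, $\limsup\E|f(J/a)-F|/G(a)\le C(\omega_f(\eta)+\delta\eta^{-p})$, with $C$ independent of $\eta$. Let $\delta\to0$, then $\eta\to0$.
\end{proof}

\subsection{Estimates on the valleys}

\begin{lemma}\label{occup}
There is $C$ such that, for $\mathbb Q$ equal to $\N$ or to any $\Pp_z$, and for all $y\ge0$ and $u\ge1$,
\[ \mathbb Q\Big[\int_0^\zeta\un_{\xi(x)>y}\,e^{-\xi(x)}G_{\xi(x)}(u)dx\Big]\le Ce^{-y}\big(\mathbb Q(J>u)+G(u)\big). \]
\end{lemma}

\begin{proof}
Choose an integer $k_0\ge1$ such that, with positive probability, $V$ exceeds $1$ before entering $(-\infty,-k_0]$. For $k\ge k_0$, \eqref{trans} and the Markov property give
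\[ \mathbb Q\Big[\int_0^\zeta\un_{k<\xi\le k+1}\Big]G_{k+1}(u)\le C\,\mathbb Q(\sup\xi>k)\,G_{k+1}(u)\le C\,\mathbb Q(\sup\xi>k+1)\,G_{k+1}(u)\le C\,\mathbb Q(J>u). \]
So the strip $(k,k+1]$ contributes at most $Ce^{-k}\mathbb Q(J>u)$. The time spent in $(0,k_0]$ has bounded $\mathbb Q$-integral, by \eqref{trans} or by $\N[\zeta]\le1$. This strip thus contributes at most $CG_{k_0}(u)\le CG(u)$, and only when $y<k_0$. Summing over the strips gives the result.
\end{proof}

\begin{lemma}\label{Rminus}
The variable $\Rc_-$ is square integrable and unbounded.
\end{lemma}

\begin{proof}
By \eqref{trans}, $\N[R(\zeta)^2]\le2\N[\zeta]\sup_z\E_z[R(\zeta)]<+\infty$. So $\Lambda(1)\in L^2$, and $\Rc_-\in L^2$ follows as in Lemma \ref{trunc}.

Since $V(1)$ takes both signs, there is $M$ such that the two events $\{\sup_{[0,1]}|V|\le M,\ \pm V(1)\ge1/M\}$ have positive probability. We concatenate them. Starting from any $z>3M$, with positive probability the process stays in $[z-2M,z+2M]$ for a prescribed time, and later enters $(-\infty,0]$ at a point of $[-M,0]$. So for each $K$, the excursions with $\Delta\Lambda>K$ and $\Delta Y\le M$ have positive measure. With positive probability one of them occurs while $Y(s-)<1$, and then $\Rc_-\ge Ke^{-1-M}$.
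\end{proof}

\subsection{Estimates on the diffusion}

On $[\theta_k,\theta_{k+1})$ we have $V\ge V(\theta_k)-1$. So by \eqref{RK} and scaling, under $P^V$ and for $\theta_k\le r\le+\infty$,
\begin{equation}\label{block}
\sup_{[\theta_k,\theta_{k+1})}\Lc(H(r),\cdot)\quad\text{is stochastically smaller than}\quad eQ^*\int_{\theta_k}^re^{V-V(\theta_k)}.
\end{equation}

\begin{lemma}\label{between}
For $u\ge1$,
\[ \E\Big[\sup_{[0,m_1]}\Lc(H(m_1),\cdot)^p\Big]\le Cu^p\qquad\text{and}\qquad\E\Big[\int_0^{m_1}\Lc(H(m_1),x)dx\Big]\le C\frac{\mu(u)}{G(u)}. \]
\end{lemma}

\begin{proof}
The event $\{\theta_k\le m_1\}=\{\theta_k<d_1\}$ is determined by the path up to $\theta_k$. On this event, $m_1-\theta_k$ is the beginning of the first valley of $V(\theta_k+\cdot)-V(\theta_k)$. As $Q^*$ has all moments, \eqref{block} bounds the first expectation by
\[ C\,\E[(I^u)^p]\sum_{k\ge0}\Pp(\theta_k<d_1)=\frac{C\,\E[(I^u)^p]}{\Pp(m_1<\theta_1)}. \]
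By Lemmas \ref{lemdoub} and \ref{trunc}, this is at most $Cu^p$.

By \eqref{RK}, the second expectation equals $2\int_0^{+\infty}\E[\un_{x<m_1}\int_x^{m_1}e^{V(y)-V(x)}dy]dx$. Each excursion of $V(x+\cdot)$ above its own infimum is contained in an excursion of $V-\underline V$, whose value of $J$ is at least as large. So on $\{x<m_1\}$, the first valley of $V(x+\cdot)-V(x)$ does not begin before $m_1-x$. Since $d_1$ is a stopping time larger than $m_1$, the Markov property at $x$ bounds our expectation by $2\E[d_1]\E[I^u]$. Wald's identity gives $\E[d_1]=\E[s_1]=1/G(u)$, and Lemma \ref{trunc} concludes.
\end{proof}

\begin{lemma}\label{lower}
If $u\to+\infty$ along a sequence with $q(u)\to+\infty$, then $H(m_1)/u\to+\infty$ in probability.
\end{lemma}

\begin{proof}
Let $T_k$ be the time spent in $[\theta_{2k-2},\theta_{2k}]$ before $H(\theta_{2k})$. These variables are i.i.d.\ under $\Pp$. By \eqref{RK}, $T_1$ is under $P^V$ an integral of exponential variables. So $E^V[T_1^2]\le2E^V[T_1]^2$ by Minkowski's inequality, and $P^V(T_1\ge E^V[T_1]/2)\ge1/8$ by the Paley--Zygmund inequality. Moreover,
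\[ \frac12E^V[T_1]\ge\int_0^{\theta_1}e^{V(\theta_1)-V}\times\int_{\theta_1}^{\theta_2}e^{V-V(\theta_1)}, \]
and the two factors are positive and independent. By Lemma \ref{lemdoub}, $\E[T_1\wedge u]\ge c\mu(u)$.

Let $n:=\lceil\epsilon/G(u)\rceil$. The sum $\sum_{k\le n}(T_k\wedge u)/u$ has mean at least $c\epsilon q(u)$, and its variance is at most its mean. So $H(\theta_{2n})/u\to+\infty$ in probability. Finally, $\Pp(m_1<\theta_{2n})\le2n\Pp(m_1<\theta_1)\le C\epsilon+o(1)$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{The tail of the exponential functional}

We use the following case of Grey's theorem \cite{Grey}. Suppose that $I=D+MI'$, where $D\ge0$, $0\le M\le c<1$, and $I'$ is a copy of $I$ independent of $(D,M)$. Then the tail of $D$ is regularly varying with index $-\kappa<0$ if and only if that of $I$ is, and in that case $\Pp(D>u)\sim(1-\E[M^\kappa])\Pp(I>u)$.

\begin{proof}[Proof of Proposition \ref{propI}]
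Cut $I$ at the first passage of $V$ in $(-\infty,-z]$. This gives $I=D_z+M_zI'$, where $M_z=e^{-Y(S_z)}\le e^{-z}$ and $D_z$ has the law of $e^{-z}J$ under $\Pp_z$. By Lemma \ref{onejump}, along an admissible sequence,
\begin{equation}\label{Dz}
\Pp(D_z>va)/G(a)\longrightarrow\int_{[0,z)}g(ve^y)U(dy)
\end{equation}
at the continuity points $v$ of the right-hand side. Under $(\mathrm R_\kappa)$ this limit is $v^{-\kappa}(1-\E[M_z^\kappa])/\Phi(\kappa)$, by $\int e^{-\kappa y}U(dy)=1/\Phi(\kappa)$ and the Markov property at $S_z$. Grey's theorem gives $\Pp(I>u)\sim G(u)/\Phi(\kappa)$.

Conversely, if the tail of $I$ is regularly varying with index $-\kappa$, then so is that of each $D_z$. The right-hand side of \eqref{Dz} is then a multiple of $v^{-\kappa}$. Divide it by $U([0,z))>0$ and let $z\to0$. We find that $g$ is a multiple of $v^{-\kappa}$, hence equal to it. This holds for every admissible sequence, which is $(\mathrm R_\kappa)$.
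\end{proof}

\begin{lemma}\label{lattice}
If $V$ lives on $d\mathbb Z$ and $\Psi(\kappa)=0$ for some $\kappa\in(0,1)$, then $G$ is not regularly varying.
\end{lemma}

\begin{proof}
For $0<\Re z<\kappa$ we have $\E[I^z]=-z\E[I^{z-1}]/\Psi(z)$, see \cite{AR}. By the product formula of Patie and Savov \cite{PS}, $\E[I^{z-1}]$ is holomorphic and has no zero on $0<\Re z<1$. Let $\omega:=2\pi/d$, so that $\Psi(\lambda+i\omega)=\Psi(\lambda)$. As $\lambda\uparrow\kappa$, the finite quantity $\E[I^\lambda]$ tends to $+\infty$, and $\E[I^{\lambda+i\omega}]/\E[I^\lambda]$ has a non-zero limit.

Suppose that $G$ is regularly varying. Since $\Pp(I>u)\ge cG(u)$, its index is not $0$. By Proposition \ref{propI}, the tail of $I$ is regularly varying, necessarily with index $-\kappa$. Put $f_\lambda(x):=e^{\lambda x}\Pp(I>e^x)$, so that $\E[I^\lambda]=\lambda\int_{\mathbb R}f_\lambda$. The ratio $f_\lambda(x+\pi/\omega)/f_\lambda(x)$ tends to $1$ as $x\to+\infty$ and $\lambda\uparrow\kappa$. Hence
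\[ \Big|\frac{\E[I^{\lambda+i\omega}]}{\lambda+i\omega}\Big|=\Big|\int_{\mathbb R}e^{i\omega x}f_\lambda(x)dx\Big|\le\frac12\int_{\mathbb R}|f_\lambda(x)-f_\lambda(x+\pi/\omega)|dx=o(\E[I^\lambda]), \]
a contradiction.
\end{proof}

\end{document}
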